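\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumerate}

\newtheorem{thm}{Theorem}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{conj}[thm]{Conjecture}
\newtheorem{defn}[thm]{Definition}

\newcommand{\sat}{{\rm sat}}
\newcommand{\mc}{\mathcal}
\newcommand{\F}{\mc{F}}
\newcommand{\G}{\mc{G}}
\newcommand{\B}{\mc{B}}
\newcommand{\C}{\mc{C}}
\newcommand{\Q}{\mc{Q}}
\newcommand{\T}{\mc{T}}
\newcommand{\Y}{\mc{Y}}
\newcommand{\op}{^{\rm op}}
\newcommand{\rr}{\rightsquigarrow}

\newenvironment{pfct}[1]{\noindent{\bf Proof of #1.\,}}{\hfill$\Box$\par\medskip}

\begin{document}
\title[A sharp bound for induced poset saturation]{A sharp square-root bound for induced poset saturation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For a finite poset $\mathcal{P}$, let $\sat^*(n,\mathcal{P})$ be the least size of a family of subsets of $[n]$ that is maximal with respect to having no induced copy of $\mathcal{P}$. Martin, Smith, and Walker proved a lower bound of $\sqrt{n}$ for the diamond. A bound of this order is now known whenever $\sat^*(n,\mathcal{P})$ is unbounded, and Keszegh et al.\ conjectured that $\sat^*(n,\mathcal{P})$ is always either bounded or at least $n+1$.

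We disprove this conjecture by giving a poset $\mathcal{P}_0$ on $85$ points with $\sat^*(n,\mathcal{P}_0)=4\sqrt{n}+O(n^{1/4})$. We also prove $\sat^*(n,\mathcal{P})\geq 4\sqrt{n}-40n^{1/4}$ for every nontrivial poset with the unique cover twin property. This class contains both the diamond and $\mathcal{P}_0$, so the constant $4$ is best possible for it.
\end{abstract}

\maketitle

\section{Introduction}\label{sec:intro}

All posets in this paper are finite. The \emph{Boolean lattice} $\B_n$ is the family of all subsets of $[n]=\{1,\ldots,n\}$ under inclusion. A \emph{copy} of a poset $\mc{P}$ in a family $\F\subseteq\B_n$ is a subfamily that is isomorphic to $\mc{P}$ when ordered by inclusion, so copies are always induced. We write $\mc{P}\op$ for the dual of $\mc{P}$, and $\mc{P}+\mc{P}'$ for the disjoint union with no relations between the parts. An element $y$ \emph{covers} $x$ if $x<y$ and nothing lies strictly between them. The \emph{diamond} $\mc{D}_2$ is the poset $\B_2$. The \emph{butterfly} $\bowtie$ has two minimal elements, each below both of its two maximal elements.

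Gerbner et al.~\cite{Gerbner} brought saturation problems from graphs to posets. The induced version is the following.

\begin{defn}[Ferrara et al.~\cite{Ferrara}]
A family $\F\subseteq\B_n$ is \emph{induced-$\mc{P}$-saturated} if $\F$ has no copy of $\mc{P}$ while $\F\cup\{S\}$ has one for each $S\in\B_n-\F$. The least size of such a family is $\sat^*(n,\mc{P})$.
\end{defn}

A poset has the \emph{unique cover twin property} (UCTP) if, whenever $y$ covers $x$, some third element is comparable to exactly one of $x$ and $y$. Equivalently, $x$ has a second upper cover or $y$ has a second lower cover. Ferrara et al.~\cite{Ferrara} proved $\sat^*(n,\mc{P})\geq\log_2 n$ for every such poset with at least two elements. The diamond is an example, and for it Martin, Smith, and Walker obtained a polynomial bound.

\begin{thm}[Martin, Smith, Walker~\cite{MSW}]\label{thm:MSW}
For all $n\geq 1$, we have $\sat^*(n,\mc{D}_2)\geq\lceil\sqrt{n}\,\rceil$.
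\end{thm}

Ivan~\cite{Ivan} raised this to $(4-o(1))\sqrt{n}$. Ivan and Jaffe then proved a linear bound~\cite{IJlinear} and the exact value $\sat^*(n,\mc{D}_2)=n+1$~\cite{IJexact}. The antichain problem, also treated in~\cite{MSW}, was solved for large $n$ by Bastide, Groenland, Jacob, and Johnston~\cite{BGJJ}.

For general posets, the square root has remained the best known order. Keszegh et al.~\cite{Keszegh} showed that $\sat^*(n,\mc{P})$ is either bounded or at least $\log_2 n$. Freschi et al.\ strengthened this by refining the proof of Theorem~\ref{thm:MSW}.

\begin{thm}[Freschi et al.~\cite{Freschi}]\label{thm:FPST}
For every poset $\mc{P}$, either $\sat^*(n,\mc{P})$ is bounded or $\sat^*(n,\mc{P})\geq\min\{2\sqrt{n},\,n/2+1\}$ for all $n$.
\end{thm}

They left open whether the order $\sqrt{n}$ can occur. The main conjecture in the area says that it cannot.

\begin{conj}[Keszegh et al.~\cite{Keszegh}]\label{conj}
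For every poset $\mc{P}$, either $\sat^*(n,\mc{P})$ is bounded or $\sat^*(n,\mc{P})\geq n+1$ for all $n$.
\end{conj}

Ivan and Jaffe~\cite{IJfour} recently completed the proof that every poset on at most four points has bounded or linear saturation number.

In this paper, we find the optimal form of Theorem~\ref{thm:MSW} for the whole UCTP class. Theorem~\ref{thm:lower} doubles the leading constant that Theorem~\ref{thm:FPST} gives for this class, and Theorem~\ref{thm:upper} shows that the new constant is attained.

\begin{thm}\label{thm:lower}
If $\mc{P}$ has the UCTP and at least two elements, then $\sat^*(n,\mc{P})\geq 4\sqrt{n}-40n^{1/4}$ for all $n\geq1$.
\end{thm}

\begin{thm}\label{thm:upper}
There is a poset $\mc{P}_0$ with $85$ elements and the UCTP such that
\[\sat^*(n,\mc{P}_0)=4\sqrt{n}+O(n^{1/4}).\]
\end{thm}

Thus Conjecture~\ref{conj} is false, even with $n+1$ weakened to $\Omega(n)$, and the order of magnitude in Theorem~\ref{thm:FPST} is best possible. Proposition~\ref{prop:many} shows moreover that every poset is an induced subposet of a connected counterexample.

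Section~\ref{sec:lower} is devoted to Theorem~\ref{thm:lower} and Section~\ref{sec:upper} to Theorem~\ref{thm:upper}. Neither proof depends on the results quoted above.

\section{Induced saturation results for UCTP posets}\label{sec:lower}

Throughout this section, $\mc{P}$ has the UCTP and at least two elements, $\F\subseteq\B_n$ is induced-$\mc{P}$-saturated, and $m=|\F|\geq1$. Our first lemma extends the key lemma of~\cite{MSW}, using the twin argument of~\cite{Ferrara,Keszegh}.

\begin{lem}\label{lem:key}
Let $i\in[n]$. Some member of $\F$ contains $i$. If $A$ is minimal among such members, then $A-B=\{i\}$ for some $B\in\F$.
\end{lem}

\begin{proof}
We begin with the second statement. Suppose there is no such $B$, and put $A^-=A-\{i\}$. Then $A^-\notin\F$, and every member of $\F$ containing $A^-$ contains $A$. By minimality, every member properly contained in $A$ is contained in $A^-$. Hence $A$ and $A^-$ have the same relation to each member of $\F-\{A\}$.

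Take a copy of $\mc{P}$ in $\F\cup\{A^-\}$; it uses $A^-$. If it omits $A$, then replacing $A^-$ by $A$ gives a copy in $\F$. If it uses $A$, then the pair $A^-\subset A$ violates the UCTP. Both are impossible.

The complements of the members of $\F$ form an induced-$\mc{P}\op$-saturated family, and $\mc{P}\op$ has the UCTP. By what we just proved, these complements cannot all contain $i$. This gives the first statement.
\end{proof}

As in~\cite{MSW}, we record such pairs in a digraph on $\F$. For each $i\in[n]$, let $\mc{M}_i$ consist of four of the minimal members containing $i$, or all of them if there are fewer than four. For each $A\in\mc{M}_i$, choose one $B\in\F$ with $A-B=\{i\}$ and draw an \emph{arc} $(A,B)$ with \emph{label} $i$. Let $\mc{O}(A)$ be the out-neighborhood of $A$, and put $d(A)=|\mc{O}(A)|$. An arc determines its label, so $d(A)$ is the number of $i$ with $A\in\mc{M}_i$.

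Freschi et al.~\cite{Freschi} use one arc per label and observe that no longer directed path can join the tail of an arc to its head. We need a version of this that allows repeated labels and inclusions. A \emph{step} is a pair $(F,F')$ of members that is an arc or satisfies $F\subseteq F'$. Write $F\rr F'$ if, for every $\mc{K}\subseteq\F$ with $|\mc{K}|\leq 8$, there is a walk of one or more steps from $F$ to $F'$ with no interior vertex in $\mc{K}$. In particular, $F\rr F'$ for every step $(F,F')$. A triple $(F,C,F')$ with $F\rr C\rr F'$ is \emph{exceptional} if $F\not\rr F'$ or if $(F,F')$ is an arc.

\begin{lem}\label{lem:exc}
For any $F,F'\in\F$, at most $8$ triples $(F,C,F')$ are exceptional.
\end{lem}

\begin{proof}
Suppose nine members $C$ satisfy $F\rr C\rr F'$. Given $\mc{K}$ of size at most $8$, choose such a $C$ outside $\mc{K}$ and join two walks at $C$. We get a walk from $F$ to $F'$ with at least two steps and no interior vertex in $\mc{K}$. So $F\rr F'$.

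Suppose also that $(F,F')$ is an arc, with label $i$. Take $\mc{K}$ to be the set of ends of the arcs labeled $i$. No step of the resulting walk is an arc labeled $i$, so every set on the walk contains $i$. This contradicts $i\notin F'$.
\end{proof}

Call a subfamily of $\F$ \emph{sparse} if it has at most $24m$ ordered pairs $(C,C')$ with $C\rr C'$. Let $w(A)$ be the largest size of a sparse subfamily of $\{C\in\F:A\rr C\}$. We bound $\sum_A w(A)$ from both sides.

\begin{lem}\label{lem:local}
For every $i\in[n]$,
\[\sum_{A\in\mc{M}_i}\frac{w(A)+3}{d(A)}\geq 4.\]
\end{lem}

\begin{proof}
If $C\rr C'$ in $\mc{O}(A)$, then $(A,C,C')$ is exceptional. By Lemma~\ref{lem:exc}, $\mc{O}(A)$ is sparse, so $w(A)\geq d(A)$. This settles the case $|\mc{M}_i|=4$.

Now let $\mc{M}_i=\{A_1,\ldots,A_q\}$ with $q\leq3$, so that every member containing $i$ contains some $A_k$. Write $d_k=d(A_k)$ and $w_k=w(A_k)$. Let $\mc{O}_k$ be $\mc{O}(A_k)$ without the head of the arc from $A_k$ labeled $i$. Each of the $d_k-1$ members of $\mc{O}_k$ contains $i$ but not $A_k$, and therefore contains $A_l$ for some $l\neq k$.

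If $q=1$, this forces $d_1=1$, and we are done.

If $q=2$, then $\mc{O}_1$ and $\mc{O}_2$ are disjoint, and each $C$ in their union satisfies $A_1\rr C$ and $A_2\rr C$. Whenever $C\rr C'$ in the union and $C'\in\mc{O}_k$, the triple $(A_k,C,C')$ is exceptional. So the union is sparse and $w_1,w_2\geq d_1+d_2-2$. The sum in the lemma is then at least $(d_1+d_2)(1/d_1+1/d_2)\geq4$.

Finally, let $q=3$ and $d_3\geq d_1,d_2$. Put $\mc{S}=\mc{O}_1\cup\mc{O}_2\cup\mc{O}_3$ and
\begin{align*}
\mc{X}_k&=\{C\in\mc{S}: A_k\not\rr C\},\\
\mc{Z}_k&=\{C\in\mc{O}_k: A_l\rr C\text{ and }C\notin\mc{O}_l\text{ for both }l\neq k\}.
\end{align*}
Every $C\in\mc{S}$ satisfies $A_k\rr C$ for at least two values of $k$. Hence these six families are disjoint. Each of their members lies in exactly one of $\mc{O}_1,\mc{O}_2,\mc{O}_3$: a member of $\mc{X}_k$ contains some $A_l$ with $l\neq k$, so it is in neither $\mc{O}_k$ nor $\mc{O}_l$.

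For all but at most $24m$ pairs $C\rr C'$ in $\mc{S}$, none of the three triples $(A_l,C,C')$ is exceptional. For such a pair, $A_l\rr C$ implies that $A_l\rr C'$ and $C'\notin\mc{O}_l$. Choosing $k$ with $C'\in\mc{O}_k$, we conclude that $C\in\mc{X}_k$ and $C'\in\mc{Z}_k$. Thus a subfamily of $\mc{S}$ is sparse if, for each $k$, it avoids $\mc{X}_k$ or $\mc{Z}_k$. This applies to
\begin{align*}
\mc{S}_1&=\mc{S}-(\mc{X}_1\cup\mc{Z}_2\cup\mc{Z}_3),\\
\mc{S}_2&=\mc{S}-(\mc{Z}_1\cup\mc{X}_2\cup\mc{X}_3),\\
\mc{S}_3&=\mc{S}-(\mc{Z}_1\cup\mc{Z}_2\cup\mc{X}_3).
\end{align*}
Since $\mc{S}_k$ avoids $\mc{X}_k$, we have $w_k\geq|\mc{S}_k|$. Moreover,
\[|\mc{S}_1|+|\mc{S}_2|+|\mc{S}_3|\geq|\mc{O}_1|+|\mc{O}_2|+2|\mc{O}_3|.\]
Indeed, members of $\mc{X}_3\cup\mc{Z}_1\cup\mc{Z}_2$ count once on each side. Members of $\mc{X}_1\cup\mc{X}_2\cup\mc{Z}_3$ count twice on the left and at most twice on the right. The others count three times on the left and at most three times on the right, since no set is in all three $\mc{O}_k$.

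It follows that the nonnegative numbers $w_k+3-d_k$ have sum at least $d_3$. Therefore
\[\sum_{k=1}^3\frac{w_k+3}{d_k}\geq 3+\frac{1}{d_3}\sum_{k=1}^3(w_k+3-d_k)\geq4.\qedhere\]
\end{proof}

\begin{lem}\label{lem:global}
We have $\sum_{A\in\F}w(A)\leq m^2/4+6m^{3/2}+96m$.
\end{lem}

\begin{proof}
For each $A$, fix a sparse family $\mc{S}(A)$ that attains $w(A)$, and let $\mc{R}(A)=\{C\in\mc{S}(A):C\rr A\}$. If $C,C'\in\mc{R}(A)$, then either $C\rr C'$ or $(C,A,C')$ is exceptional. Hence $\sum_A|\mc{R}(A)|^2\leq 24m^2+8m^2$, and Cauchy--Schwarz gives $\sum_A|\mc{R}(A)|\leq6m^{3/2}$.

Form a digraph $H$ on $\F$ with an edge $A\to C$ for each $C\in\mc{S}(A)-\mc{R}(A)$. Such an edge has $A\rr C$ and $C\not\rr A$, so $H$ has no loops or opposite edges. By sparseness, $H$ has at most $24m^2$ transitive triangles. A cyclic triangle $A\to B\to C\to A$ makes $(A,B,C)$ exceptional, so there are at most $8m^2$ of these.

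Let $e$ be the number of edges of $H$. The standard count of common neighbors in the underlying graph gives
\[\frac{4e^2}{m}\leq\sum_{A}\deg(A)^2=\sum_{A\to C}\bigl(\deg(A)+\deg(C)\bigr)\leq me+3\cdot32m^2.\]
If $e\geq m^2/4$, this yields $4e\leq m^2+96m^3/e\leq m^2+384m$. So $e\leq m^2/4+96m$ in any case. Since $\sum_Aw(A)=e+\sum_A|\mc{R}(A)|$, the lemma follows.
\end{proof}

\begin{pfct}{Theorem~\ref{thm:lower}}
Sum the inequality of Lemma~\ref{lem:local} over $i\in[n]$. Each $A$ occurs $d(A)$ times, so Lemma~\ref{lem:global} gives
\[16n\leq4\sum_{A\in\F}(w(A)+3)\leq m^2+24m^{3/2}+396m\leq(m+20\sqrt{m})^2.\]
Either $m\geq4\sqrt{n}$, or $\sqrt{m}<2n^{1/4}$ and hence $m\geq4\sqrt{n}-40n^{1/4}$.
\end{pfct}

\section{Induced-$\mc{P}_0$-saturated results}\label{sec:upper}

We build $\mc{P}_0$ from five connected posets. The first four are given by their cover relations, where $x,x'<y,y'$ stands for all four relations:
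\[
\begin{array}{ll}
\T_1: & z<r<a<b,b';\qquad \mu<a;\qquad z,\mu<c.\\[2pt]
\T_2: & \mu<a,a'<b,b';\qquad r<a;\qquad r,z<g.\\[2pt]
\T_3: & \mu<z<a<b;\qquad r<a;\qquad \mu<a'<b.\\[2pt]
\T_4: & \mu<a,a'<b<z;\qquad r<z.
\end{array}
\]
The poset $\T_5$ is ${\bowtie}+{\bowtie}+{\bowtie}+\{z\}$ with a least element $\mu$ added. These posets have $7$, $8$, $6$, $6$, and $14$ elements. In each of their cover relations $x<y$, either $x$ has a second upper cover or $y$ has a second lower cover.

Let $\Q=\T_1+\cdots+\T_5$, let $\Y$ be $\Q$ with a greatest element added, and define
\[\mc{P}_0=\Y+\Y\op+\{\text{one point}\}.\]
Then $\mc{P}_0$ is self-dual, has $85$ elements, and has the UCTP.

Our ground set will consist of a large grid $G$ and a set $W$ of constant size. Most members of the family come from the rows and columns of $G$ and their complements. (A grid family appears in~\cite{Freschi} as a barrier to the digraph method.) These members are arranged so that certain new sets create some $\T_i$. A bounded part of the family extends each such $\T_i$ to a copy of $\mc{P}_0$, and it handles all but boundedly many of the other new sets. We describe this part first.

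Let $\Q_i$ be $\Q$ with the component $\T_i$ removed, and take disjoint posets
\begin{align*}
L_1&=\Q+\Q+\{\ell_1\}+\cdots+\{\ell_5\},\\
L_2&=\Q+\Q+\Y\op+\Q_1+\cdots+\Q_5.
\end{align*}
For $\tau\in\{1,2\}$, let $U_\tau$ be a new copy of $L_\tau\op$, and let $x\mapsto x'$ be the involution exchanging corresponding elements of $L_\tau$ and $U_\tau$. The four displayed copies of $\Q$, and their four images, are the \emph{main copies}. Put $L=L_1+L_2$ and $U=U_1+U_2$. Let $D_1$ be the set of minimal elements of $L_1$, which includes every $\ell_i$, and let $D_2=L_2$.

Define $\Gamma$ by adding to $L+U$ the relations
\[D_1<D_1',\qquad D_2<D_2',\qquad \Q_i<\ell_i',\qquad \ell_i<\Q_i'\qquad(1\leq i\leq5).\]
Each of these puts a down-set of $L$ entirely below an up-set of $U$. So $\Gamma$ is a poset with no further relations, and $x\mapsto x'$ reverses its order.

Let $W_\tau$ be the set of all up-sets of $\Gamma$ that contain a main copy in $L_\tau$ and are disjoint from a main copy in $U_{3-\tau}$. Every $J\in W_\tau$ meets $D_\tau$, contains $D_\tau'$, and is disjoint from $D_{3-\tau}$. In particular, $W_1\cap W_2=\emptyset$. Put $W=W_1\cup W_2$, and for $x\in\Gamma$ let
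\[\varphi(x)=\{J\in W:x\in J\}.\]

\begin{lem}\label{lem:code}
Let $x,y\in\Gamma$ and $\tau\in\{1,2\}$.
\begin{enumerate}
\item $\varphi(x)\subseteq W_\tau$ if and only if $x\in D_\tau$, and $\varphi(y)\supseteq W_\tau$ if and only if $y\in D_\tau'$.\label{it:layers}
\item $\varphi(x)\subseteq\varphi(y)$ if and only if $x\leq y$.\label{it:embed}
\end{enumerate}
In particular, $W_1$ and $W_2$ are nonempty and $\emptyset\neq\varphi(x)\neq W$.
\end{lem}

\begin{proof}
The ``if'' statements follow from the definitions and the remarks above. Let $K$ be a main copy in $L_\tau$. It generates the up-set $K\cup D_\tau'$, which belongs to $W_\tau$. If $x\notin D_{3-\tau}$, then the up-set generated by $K\cup\{x\}$ meets at most one of the two main copies in $U_{3-\tau}$, so it also belongs to $W_\tau$.

For {\it(\ref{it:layers})}, this shows that any $x\notin D_\tau$ lies in a member of $W_{3-\tau}$. If $y\notin D_\tau'$, choose $K$ not containing $y$. Then $K\cup D_\tau'$ is a member of $W_\tau$ that omits $y$.

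For {\it(\ref{it:embed})}, suppose $x\not\leq y$. There is a $\tau$ with $x\notin D_{3-\tau}$ and $y\notin D_\tau'$: if $x\in D_1\cup D_2$, choose $\tau$ with $x\in D_\tau$, and otherwise choose any $\tau$ with $y\notin D_\tau'$. Take a main copy $K\subseteq L_\tau$ not containing $y$. The up-set generated by $K\cup\{x\}$ lies in $\varphi(x)-\varphi(y)$.
\end{proof}

Next we define the grid. Let $N=n-|W|$, and assume $n$ is large enough that $s=\lfloor N^{1/4}\rfloor\geq4$. Put $t=\lceil N/s^2\rceil\geq s^2$. From an array with $s^2$ rows and $t$ columns, delete $s^2t-N<s^2$ cells, no two in the same row or column. Let $G$ be the set of the $N$ remaining cells, and identify $[n]$ with $G\cup W$. We regard rows and columns as subsets of $G$, and write $\overline{X}=G-X$ for $X\subseteq G$.

Index the rows by $[s]\times[s]$. Merging the rows that share a first index partitions $G$ into $s$ \emph{bands}. The second index gives another partition into $s$ bands, and the columns give a third partition. A \emph{block} is a part of one of these three partitions, and a \emph{co-block} is the complement in $G$ of a block. Blocks from different partitions always intersect. Hence the only proper inclusions among blocks and co-blocks are $A\subset\overline{B}$, where $A$ and $B$ are distinct blocks of the same partition. Define
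\begin{align*}
\G_0&=\{R: R\text{ is a row}\}\cup\{G\},\\
\G_1&=\{A\cup W_1: A\text{ is a block or a co-block}\},\\
\G_2&=\{\overline{R}\cup W: R\text{ is a row}\}\cup\{W\}.
\end{align*}
Identify each $x\in L$ with the set $\varphi(x)$, and each $x\in U$ with the set $G\cup\varphi(x)$. Since $U$ is an up-set, Lemma~\ref{lem:code} shows that these sets form a copy of $\Gamma$. Our family is
\[\F_0=\Gamma\cup\G_0\cup\G_1\cup\G_2.\]

For $\emptyset\neq X\subsetneq G$, Lemma~\ref{lem:code} gives the following facts, which we use throughout:
\begin{enumerate}[(i)]
\item $X$ and $G$ lie below all of $U$ and are incomparable to all of $L$.
\item $X\cup W$ and $W$ lie above all of $L$ and are incomparable to all of $U$.
\item $X\cup W_\tau$ lies above $D_\tau$ and below $D_\tau'$, and is incomparable to the rest of $\Gamma$.
\end{enumerate}

The construction is self-dual. The map $J\mapsto\Gamma-J'$ is an involution of $W$ that exchanges $W_1$ and $W_2$. Extend it to a permutation $\sigma$ of $[n]$ fixing each point of $G$, and set $\theta(S)=[n]-\sigma(S)$. Then $\theta$ is an order-reversing involution of $\B_n$. It acts on $\Gamma$ as $x\mapsto x'$, exchanges $\G_0$ and $\G_2$, and sends $X\cup W_1$ to $\overline{X}\cup W_1$. In particular, it preserves $\F_0$.

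Let $\C=\G_0\cup\G_1\cup D_1$. When working in $\C$, we name each member of $\G_1$ by its block or co-block. These members contain $W_1$, so none of them lies below a subset of $G$.

\begin{lem}\label{lem:core}
The family $\C$ has no $4$-element chain and no copy of any $\T_i$.
\end{lem}

\begin{proof}
The minimal elements of $\C$ are the rows and the elements of $D_1$, and $G$ is comparable only to the rows. So every $3$-element chain consists of a minimal element, a block, and a co-block of the same partition, and there is no longer chain. This excludes $\T_1$, $\T_3$, and $\T_4$.

In a copy of $\T_2$, the elements $a,a'$ are blocks and $b,b'$ are co-blocks, all from one partition. No row lies in both $a$ and $a'$, so $\mu\in D_1$. Since $g$ is neither minimal nor above $\mu$, we have $g=G$, and so $r$ and $z$ are rows. As $r<a$, the partition is one of the two into bands. But then every row lies below $b$ or $b'$, whereas $z$ does not.

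In a copy of $\T_5$, each butterfly likewise consists of two blocks and two co-blocks of one partition, and $\mu\in D_1$. Hence $z\in\G_1$. Every block and co-block of a partition is comparable to some element of any such butterfly from that partition. So the three butterflies come from three different partitions, and $z$ is comparable to an element of one of them, a contradiction.
\end{proof}

\begin{lem}\label{lem:free}
The family $\F_0$ has no copy of $\mc{P}_0$.
\end{lem}

\begin{proof}
We first show that if $F\in\F_0$ lies strictly above a copy of $\Q$ in $\F_0$, then $F\in\G_2\cup U_2$. A member of $L$ has fewer than $|\Q|$ members below it. Everything below a member of $\G_0\cup\G_1$ lies in $\C$, where Lemma~\ref{lem:core} applies.

It remains to exclude $F\in U_1$. Let $E$ consist of the members of $\F_0-\C$ strictly below $F$. By Lemma~\ref{lem:core}, every component of the copy of $\Q$ meets $E$. If $F=\ell_i'$, then $E=\Q_i$, which is incomparable to all of $\C$. Otherwise $E$ consists of non-maximal elements of a main copy, so it is incomparable to $\G_1\cup D_1$ and lies above $\G_0$. In this second case the copy avoids $\G_0$, since a member of $\G_0$ would be comparable to an element of each component. In both cases, the components are connected and so must lie entirely in $E$. This is impossible, because $|E|<|\Q|$.

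Now suppose $\F_0$ has a copy of $\mc{P}_0$. Let $F^+$ be the greatest element of its $\Y$, let $F^-$ be the least element of its $\Y\op$, and let $Z$ be its isolated point. We have shown that $F^+\in\G_2\cup U_2$, and applying $\theta$ gives $F^-\in\G_0\cup L_2$. All of $U_2$ lies above $\G_0\cup L_2$, and all of $\G_2$ lies above $L_2$. Since $F^+$ and $F^-$ are incomparable, it follows that $F^+\in\G_2$ and $F^-\in\G_0$. Consequently $Z\notin\Gamma$, and the copy of $\Y$ avoids $U$.

Choose two longest chains of the copy of $\Q$ below $F^+$, in different components; $\T_1$ and $\T_3$ provide them. With $F^+$, each forms a chain of at least five sets. A chain in $\G_0\cup\G_1\cup\G_2$ has at most four sets, so both chosen chains meet $L$. Since $\G_2$ lies above $L$, neither chain meets $\G_2$, and $Z\notin\G_2$. By duality $Z\notin\G_0$, and therefore $Z\in\G_1$.

The chains thus avoid $D_1$. Elements of $L-D_1$ are incomparable to $\G_0\cup\G_1$, so both chains lie in $L-D_1$. The poset $L_1-D_1$ has smaller height than $\Q$, so they lie in $L_2$. Hence the copy of $\Y$ meets $L_2$, and by duality the copy of $\Y\op$ meets $U_2$. This contradicts $L_2<U_2$.
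\end{proof}

\begin{lem}\label{lem:sat}
Let $S=X\cup V\notin\F_0$, where $\emptyset\neq X\subsetneq G$ and $V\subseteq W$. Then $\F_0\cup\{S\}$ has a copy of $\mc{P}_0$.
\end{lem}

\begin{proof}
We separate three cases according to $V$.

\medskip
\noindent{\bf Case 1:} $V\notin\{\emptyset,W_1,W_2,W\}$. Some $W_\tau$ has elements $J_1\notin V$ and $J_2\in V$. Choose a main copy $K_1\subseteq L_\tau$ contained in $J_1$, and a main copy $K_2\subseteq U_{3-\tau}$ disjoint from $J_2$. Then $K_1\cup\{W\}$ and $K_2\cup\{G\}$ are copies of $\Y$ and $\Y\op$ with no relations between them. Every set in the first contains the point $J_1$ and is disjoint from $X$. Every set in the second contains $G$ and omits the point $J_2$. So $S$ is incomparable to all of them and completes a copy of $\mc{P}_0$.

\medskip
\noindent{\bf Case 2:} $V=W_2$. Here $S$ lies above $L_2$ and is incomparable to $G$ and to all of $L_1\cup U_1$. A main copy in $L_2$ together with $S$ forms $\Y$. A main copy in $U_1$ together with $G$ forms $\Y\op$. These two and any element of $L_1-D_1$ form a copy of $\mc{P}_0$.

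\medskip
\noindent{\bf Case 3:} $V\in\{\emptyset,W_1,W\}$. We may replace $S$ by $\theta(S)$. We do so if $V=W$, or if $V=W_1$ and $X$ lies in a column or contains the complement of a band. After this, one of (a)--(e) below applies. In each we find a copy of some $\T_i$ in $\C\cup\{S\}$, with $S$ in the role of $z$. Fix any $\mu\in D_1$.

\begin{enumerate}[(a)]
\item \emph{$V=\emptyset$ and $X$ is a proper subset of a row $R$.} Let $C$ be a column meeting $R-X$. Let $A,B,B'$ be distinct bands of one partition with $R\subset A$. We obtain $\T_1$ from
\[S<R<A<\overline{B},\overline{B'};\qquad\mu<A;\qquad S,\mu<\overline{C}.\]

\item \emph{$V=\emptyset$ and $X$ meets at least two rows.} Fix a partition into bands in which $X$ meets at least two bands. There are distinct bands $A,B,B'$ in it and a row $R\subset A$ such that $X$ meets $B$ and $B'$ and $R\not\subseteq X$. Indeed, if $X$ meets exactly two bands, take $R$ outside them. If it meets more, choose any row $R\not\subseteq X$ first, and then choose $B$ and $B'$. With a fourth band $A'$, we obtain $\T_2$ from
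\[\mu<A,A'<\overline{B},\overline{B'};\qquad R<A;\qquad R,S<G.\]

\item \emph{$V=W_1$ and $X$ is a proper subset of a band $A$.} Choose a row $R\subset A$ with $R\not\subseteq X$, and two further bands $A',B$ of the same partition. We obtain $\T_3$ from
\[\mu<S<A<\overline{B};\qquad R<A;\qquad\mu<A'<\overline{B}.\]

\item \emph{$V=W_1$ and $X$ properly contains $\overline{B}$ for a column $B$.} Let $R$ be the row through a cell of $X\cap B$, so that $R\subseteq X$ and $R\not\subseteq\overline{B}$. With two further columns $A,A'$, we obtain $\T_4$ from
\[\mu<A,A'<\overline{B}<S;\qquad R<S.\]

\item \emph{$V=W_1$, and $X$ lies in no block and contains no co-block.} In each partition, $X$ meets at least two blocks, and so does $\overline{X}$. There are at least four blocks, each meeting $X$ or $\overline{X}$. So we can choose distinct blocks $A,A',B,B'$ with $A,A'$ meeting $\overline{X}$ and $B,B'$ meeting $X$. The butterfly $A,A'<\overline{B},\overline{B'}$ is then incomparable to $S$. The three butterflies, $S$, and $\mu$ form $\T_5$.
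\end{enumerate}

Since now $V\in\{\emptyset,W_1\}$, every member of $\C\cup\{S\}$ lies below $\ell_i'$ and is incomparable to all of $L_2$. So the copy of $\T_i$, together with $\Q_i\subseteq L_2$ and $\ell_i'$, is a copy of $\Y$. It is incomparable to all of $L_2-\Q_i$. The summand $\Y\op$ of $L_2$ and one element of a main copy in $L_2$ complete a copy of $\mc{P}_0$.
\end{proof}

\begin{pfct}{Theorem~\ref{thm:upper}}
By Lemma~\ref{lem:free}, we can extend $\F_0$ to a maximal family $\F\subseteq\B_n$ with no copy of $\mc{P}_0$. This family is induced-$\mc{P}_0$-saturated. By Lemma~\ref{lem:sat}, every member of $\F$ outside $\G_0\cup\G_1\cup\G_2$ meets $G$ in $\emptyset$ or $G$. There are only $2^{|W|+1}$ such subsets of $[n]$, so
\[|\F|\leq 2s^2+2t+4s+2^{|W|+1}.\]
Since $0\leq\sqrt{N}-s^2<2s+1$, we have
\[s^2+t\leq s^2+\frac{N}{s^2}+1=2\sqrt{N}+\frac{(\sqrt{N}-s^2)^2}{s^2}+1\leq2\sqrt{N}+7.\]
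The set $W$ does not depend on $n$, so $\sat^*(n,\mc{P}_0)\leq4\sqrt{n}+4n^{1/4}+O(1)$. Theorem~\ref{thm:lower} supplies the matching lower bound.
\end{pfct}

The same argument produces many more examples.

\begin{prop}\label{prop:many}
Every poset is an induced subposet of a poset $\mc{P}$ that has a least and a greatest element and satisfies $\sat^*(n,\mc{P})=4\sqrt{n}+O(n^{1/4})$.
\end{prop}

\begin{proof}
The given poset has a copy in $\B_d$ for some $d\geq3$. Repeat the construction with $\Q=\T_1+\cdots+\T_5+\B_d+\B_d$. The two new components are connected and have the UCTP. They contain $4$-element chains, so they have no copy in $\C$, and they provide the two longest chains needed in Lemma~\ref{lem:free}. The proofs are otherwise unchanged, so the resulting poset $\mc{P}_1$ has $\sat^*(n,\mc{P}_1)\leq4\sqrt{n}+O(n^{1/4})$.

Let $\mc{P}$ be $\mc{P}_1$ with a least and a greatest element added. No copy of $\mc{P}_1$ uses $\emptyset$ or $[n]$. Hence every induced-$\mc{P}_1$-saturated family contains both sets and is also induced-$\mc{P}$-saturated. Finally, $\mc{P}$ has the UCTP, so Theorem~\ref{thm:lower} applies.
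\end{proof}

\section{Conclusion}

By Theorems~\ref{thm:FPST} and~\ref{thm:upper}, the slowest unbounded growth of $\sat^*(n,\mc{P})$ has order exactly $\sqrt{n}$. Among UCTP posets the least leading constant is $4$. Among all posets with unbounded saturation number, the best constant lies between $2$ and $4$, and we have not determined it.

We have not tried to minimize the size of $\mc{P}_0$. By~\cite{IJfour}, a poset with unbounded sublinear saturation number needs at least five points.

Two questions about growth rates remain. We do not know whether an order strictly between $\sqrt{n}$ and $n$ can occur. It is also open whether $\sat^*(n,\mc{P})=O(n)$ for every $\mc{P}$; Bastide, Groenland, Ivan, and Johnston~\cite{BGIJ} proved a polynomial upper bound.

\end{document}
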